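\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\tp{\mathrm{T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Question}[Thm]{Question}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Two elementary proofs on the size of spectrahedral descriptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Kummer on linear matrix
inequalities. The first bounds the size $r$ of a spectrahedral description
of the unit ball in $\R^n$ from below. We prove it in the sharp form
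$r\geq n$, due to Li and Shu, by showing that in a suitable basis the last
column of a smallest description is an injective affine map $\R^n\to\R^r$.
The second says that a cubic polynomial $\det(I+A_1x+A_2y+A_3z)$ with real
symmetric $A_i$ of any size defines a singular projective surface. We prove
it without appealing to the classification of spaces of matrices of low rank.
\end{abstract}

\maketitle

\section{Introduction}

Real symmetric matrices $A_0,\ldots,A_n\in\Sym_r(\R)$ determine a closed
convex set
\[
 C=\{x\in\R^n:\ A(x)=A_0+A_1x_1+\ldots+A_nx_n\succeq 0\},
\]
where $\succeq 0$ stands for positive semidefiniteness. One calls $C$ a
\textit{spectrahedron} and $A$ a \textit{description of size $r$}. The cost of
optimizing over $C$ by semidefinite programming grows with $r$, which
motivates the following question.

\begin{Question}\label{qu:size}
How small can a description of a given spectrahedron be?
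\end{Question}

In the plane, the theorem of Helton and Vinnikov \cite{HV} shows that the
answer for a set with interior points is the degree of its
\textit{algebraic boundary}, the Zariski closure of its boundary.
Kummer \cite{Ku} proved two lower bounds in higher dimensions.

His first result is that the unit ball in $\R^n$ requires $r>2^k$ whenever
$n>2^k$. From divisibility properties of the adjugate matrix he derives an
identity between sums of squares, to which he applies theorems of Pfister and
Cassels. Li and Shu \cite{LS} recently obtained the sharp bound $r\geq n$ by a
much shorter argument, the simplest earlier one that we know. They normalize
$A_0=I$ and use semidefinite duality to write the polar body as a linear image
of $\{X\succeq0:\operatorname{tr}X\leq1\}$. They then lift its extreme points
to matrices of rank at most one and conclude by the dimension theory of
semialgebraic sets. Their method also treats other convex bodies and
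projections of spectrahedra, which we do not consider.

In Section \ref{sec:quad} we prove $r\geq n$ without normalization, duality or
semialgebraic geometry. We delete the last row and column of a smallest
description and look at a point of the sphere that has become an interior
point. What remains is one Gram--Schmidt step and the fact that a linear map
$\R^n\to\R^r$ has a kernel if $r<n$. Finding a segment in a spectrahedron by
counting linear conditions is a familiar device, see \cite{Pa,RG}. The new
point is that the deletion brings the number of conditions down to $r$.

Kummer's second result is that a convex region in $\R^3$ whose algebraic
boundary is a smooth projective cubic surface requires $r\geq5$. It follows
from the singularity of all cubic surfaces $\det(I+A_1x+A_2y+A_3z)=0$. His
proof, the only earlier one that we know, extracts a normal form from the
classification of spaces of matrices of rank at most three by
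Atkinson \cite{At} and Eisenbud--Harris \cite{EH}. In Section \ref{sec:cub} we
keep this plan but obtain the normal form directly, from a Schur complement and
the fact that a smooth conic contains no line. The only result from algebraic
geometry that we quote is that two conics in the complex projective plane meet.

Statements in \cite{Ku} are numbered as in the arXiv version.

\section{Quadratic polynomials}\label{sec:quad}

In this section we prove the bound of Li and Shu.

\begin{Thm}\label{thm:quad}
Let $f\in\R[x_1,\ldots,x_n]$ be quadratic, and suppose that
$C=\{x\in\R^n: f(x)\geq0\}$ is compact and has an interior point. Then every
description of $C$ has size $r\geq n$.
\end{Thm}

In particular $n>2^k$ implies $r>2^k$, so this contains all assertions of
\cite[Thm.~2.1]{Ku}.

The quadratic part of $f$ is negative definite. Otherwise $f$ would be convex
along some line through a point of $C$, and $C$ would contain a half-line.
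Completing the square, we may therefore take $C$ to be the unit ball $B$.
For $n\geq2$ the bound is attained by the standard description
\begin{equation}\label{eq:arrow}
 \begin{pmatrix}1+x_1&\bar x^{\tp}\\ \bar x&(1-x_1)I_{n-1}\end{pmatrix}\succeq0,
 \qquad \bar x=(x_2,\ldots,x_n)^{\tp}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
Take a description of $B$ of the smallest size $r$ and single out its last row
and column:
\[
 A(x)=\begin{pmatrix}A'(x)&b(x)\\ b(x)^{\tp}&c(x)\end{pmatrix}.
\]
The convex set $B'=\{x:A'(x)\succeq0\}$, read as $\R^n$ if $r=1$, contains $B$.
By minimality it also contains a point $q\notin B$. The unit vector
$p=q/\|q\|$ lies strictly between $q$ and the interior point $0$, so $p$ is an
interior point of $B'$.

We may assume that $b(p)=0$. Indeed, $A(p)\succeq0$ is the Gram matrix of $r$
vectors, and we can make the last one orthogonal to the others by subtracting a
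linear combination of them. Applied to $A(x)$, the corresponding constant row
and column operations change neither $A'$ nor the set described.

If $r<n$, the affine map $(b,c)\colon\R^n\to\R^r$ is constant on a line through
$p$. For all $x$ on this line close to $p$ we get
\[
 A(x)=\begin{pmatrix}A'(x)&0\\0&c(p)\end{pmatrix}\succeq0 .
\]
Thus the unit vector $p$ is the midpoint of two distinct points of $B$, which
is impossible.
\end{proof}

\begin{Example}
For the description \eqref{eq:arrow} with $n\geq3$, the set $B'$ is the
cylinder $x_1^2+\ldots+x_{n-1}^2\leq1$, and we can take $p=(0,\ldots,0,1)$.
Subtracting the first row and column from the last ones turns the last column
into
\[
 (x_n-x_1-1,\ -x_2,\ \ldots,\ -x_{n-1},\ 2-2x_n)^{\tp}.
\]
This is an injective function of $x$, as the proof predicts.
\end{Example}

\section{Cubic polynomials}\label{sec:cub}

For a cubic polynomial $f\in\R[x,y,z]$ let $F=w^3f(x/w,y/w,z/w)$. The
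\textit{projective surface} of $f$ is given by $F=0$ in $\PP^3(\CC)$. It is
\textit{singular} if $F$ and its partial derivatives have a common zero there,
and \textit{smooth} otherwise. The next two statements are
\cite[Thm.~3.1 and Cor.~3.2]{Ku}.

\begin{Thm}\label{thm:cub}
Let $M=A_1x+A_2y+A_3z$ with $A_1,A_2,A_3\in\Sym_r(\R)$. If $f=\det(I+M)$ has
degree three, then its projective surface is singular.
\end{Thm}

\begin{Cor}
Suppose that the algebraic boundary of a spectrahedron $C\subseteq\R^3$ with
interior points is defined by a cubic $f$ whose projective surface is smooth.
Then every description of $C$ has size at least five.
\end{Cor}

\begin{proof}
We recall Kummer's deduction. Let $A$ be a description of size at most four,
with the origin interior to $C$. For $v\in\ker A_0$ the linear function
$v^{\tp}A(p)v$ is nonnegative near $p=0$, hence zero, and so $A(p)v=0$ for all
$p$. After removing this common kernel and adding an identity block, $A_0$ is
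positive definite of size four. As $\det A$ vanishes on the boundary of $C$ and
$F$ is irreducible,
\[
 \det(A_0w+A_1x+A_2y+A_3z)=l\cdot F
\]
for a real linear form $l$ in which $w$ occurs. Scale $f$ so that $w$ has
coefficient one in $l$, take $l$ as a coordinate in place of $w$, and bring
$A_0$ to $I$ by a congruence. Setting $l=1$ now contradicts
Theorem \ref{thm:cub}.
\end{proof}

The following standard fact takes the place of the classification in
\cite{At,EH}.

\begin{Lemma}\label{lem:iso}
If a nondegenerate quadratic form on a real vector space of dimension three
vanishes on a subspace $U$, then $\dim U\leq1$.
\end{Lemma}

\begin{proof}
Polarization gives $U\subseteq U^\perp$, and $\dim U^\perp=3-\dim U$.
\end{proof}

The second shape in the next lemma is that of \cite[Lemma~3.6]{Ku} in another
basis. The proof opens with the observation on ranks from
\cite[Lemma~3.5]{Ku} and a classical computation of Flanders \cite{Fl} and
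Atkinson \cite{At}. We include both arguments.

\begin{Lemma}\label{lem:form}
Let $M$ be as in Theorem \ref{thm:cub}. After conjugation by a constant real
orthogonal matrix we have
\[
 M=\begin{pmatrix}P&0\\0&0\end{pmatrix}
 \qquad\text{or}\qquad
 M=\begin{pmatrix}\alpha&\beta&m^{\tp}\\ \beta&\gamma&0\\ m&0&0\end{pmatrix},
\]
where $P$ has size three, $\alpha,\beta,\gamma$ are linear forms, and $m$ is a
column of $r-2$ linear forms.
\end{Lemma}

\begin{proof}
For $p\in\R^3$ we have $f(tp)=\prod_i(1+t\lambda_i)$, where the $\lambda_i$ are
the eigenvalues of the real symmetric matrix $M(p)$. The degree in $t$ is
therefore the rank of $M(p)$. Hence this rank is at most three, with equality
at some point $a\in\R^3$. In an orthonormal eigenbasis of $M(a)$ we can write
\[
 M=\begin{pmatrix}P&Q\\Q^{\tp}&R\end{pmatrix},\qquad
 M(a)=\begin{pmatrix}D&0\\0&0\end{pmatrix},
\]
with $D$ invertible of size three. For fixed $p$ and small $t$, the upper left
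block of $M(a+tp)$ already has rank three, so its Schur complement vanishes:
\[
 tR(p)=t^2\,Q(p)^{\tp}\bigl(D+tP(p)\bigr)^{-1}Q(p).
\]
The coefficients of $t$ and $t^2$ give $R=0$ and $Q(p)^{\tp}D^{-1}Q(p)=0$. If
$Q=0$, which includes the case $r=3$, we have the first shape.

Otherwise choose a unit vector of the form $u=Q(p_0)v_0$. The quadratic form
with matrix $D^{-1}$ vanishes at all vectors $Q(p)v$. By Lemma \ref{lem:iso}
the subspace $\{Q(p)v_0:p\in\R^3\}$ equals $\R u$. So for all $p$ outside a
plane the column space of $Q(p)$ contains $u$, and by the same lemma it equals
$\R u$. By continuity the columns of $Q(p)$ lie in $\R u$ for every $p$. Rotate
the first three coordinates so that $u=e_1$. Then only the first row of $Q$ is
nonzero.

Let $l$ be a nonzero entry of that row and let $P'$ be the lower right
$2\times2$ block of $P$. The principal $4\times4$ submatrix of $M$ containing
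$P$ and $l$ is singular and has determinant $-l^2\det P'$. Thus $\det P'=0$.
The determinant is a nondegenerate quadratic form on $\Sym_2(\R)$, so by
Lemma \ref{lem:iso} all values of $P'$ are multiples of one singular matrix.
A rotation of the second and third coordinates gives $P'=\diag(\gamma,0)$ and
leaves $Q$ unchanged. This is the second shape.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cub}]
Orthogonal conjugation does not change $f$, so we may assume that $M$ has one
of the shapes in Lemma \ref{lem:form}.

The first shape gives the classical cubic symmetroid $F=\det(wI_3+P)$. It
suffices to find a point of $\PP^3(\CC)$ where $wI_3+P$ has rank at most one,
since $F$ and its partial derivatives lie in the ideal of the $2\times2$
minors. If the linear map $wI_3+P\colon\CC^4\to\Sym_3(\CC)$ is not injective,
we take a point in its kernel. If it is injective, its image is cut out by two
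linear equations. Evaluated at $vv^{\tp}$, they become two homogeneous
quadratic equations in $v\in\CC^3$. These have a common solution $v\neq0$, so
the image contains a matrix of rank one.

For the second shape, the Schur complement of the block $I_{r-2}$ in $I+M$
gives $f=(1+\gamma)(1+\alpha-m^{\tp}m)-\beta^2$. Hence
\[
 F=(w+\gamma)\,g-w\beta^2,\qquad\text{where } g=w^2+\alpha w-m^{\tp}m .
\]
The linear forms $w+\gamma$ and $\beta$ vanish on a common line in
$\PP^3(\CC)$, and $g$ has a zero on this line. At that point both terms of $F$
vanish to order at least two, so the surface is singular.
\end{proof}

The last step needs no genericity assumption, because it also finds singular
points at infinity. These can be the only ones.

\begin{Example}
Take $r=4$, $\alpha=0$, $\beta=\gamma=x$ and $m=(y,z)^{\tp}$, so that
\[
 f=(1+x)(1-y^2-z^2)-x^2 .
\]
On the affine surface we have $x\neq-1$. A singular point of it would therefore
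satisfy $y=z=0$, with $x$ a double root of $1+x-x^2$, and there is no such
root. The proof above yields the two singular points
$(w:x:y:z)=(0:0:1:\pm i)$.
\end{Example}

\end{document}
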